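\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\gL}{\mathfrak g}\newcommand{\kL}{\mathfrak k}
\newcommand{\pL}{\mathfrak p}\newcommand{\tL}{\mathfrak t}
\newcommand{\aL}{\mathfrak a}\newcommand{\nL}{\mathfrak n}
\newcommand{\cN}{\mathcal N}\newcommand{\cB}{\mathcal B}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\covol}{\operatorname{covol}}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cl}{\operatorname{Cl}}\newcommand{\Hom}{\operatorname{Hom}}
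\newcommand{\sm}{\mathrm{sm}}\newcommand{\bs}{\backslash}

\begin{document}
\title[Analytic torsion for $\theta$-invariant weights]{Analytic torsion of compact locally symmetric manifolds for highest weights fixed by the Cartan involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Pfaff determined the growth of the analytic torsion along rays of highest weights that are not fixed by the Cartan involution, and asked about the remaining rays. We extend their leading term to all rays, with a correction given by the eigenvalues below one, and deduce a one-sided bound for regular rays. Without the correction the formula is false in general: there are counterexamples in $\SL_2(\C)\times\SU(2)$. On right-angled hyperbolic $3$-manifolds the leading term is correct for almost every member of a family of unitary twists.
\end{abstract}
\maketitle

\section{Introduction}

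Let $G$ be a connected linear semisimple Lie group, $K$ a maximal compact subgroup and $\Gamma\subset G$ a torsion free cocompact lattice. As in \cite[Section 4]{MP}, $G$ may have compact factors. Put $\widetilde X=G/K$, $X=\Gamma\bs\widetilde X$ and $d=\dim X$. An irreducible finite-dimensional representation $\tau$ of $G$ and a finite-dimensional unitary representation $\varrho$ of $\Gamma$ define a flat bundle on $X$, which carries the admissible metric of \cite{MM}. Let $\Delta_p(\tau,\varrho)$ be the Laplacian on $p$-forms with values in this bundle and $\zeta_p(s)$ its zeta function. The analytic torsion is given by
\[
\log T_X(\tau,\varrho)=\frac12\sum_{p=0}^d(-1)^pp\,\zeta_p'(0).
\]
We omit $\varrho$ when it is the trivial character, and we write $T_X^{(2)}(\tau)$ for the $L^2$-torsion. Since $T_X(\tau)=1$ unless $\operatorname{rank}_\C G-\operatorname{rank}_\C K=1$ \cite[Theorem 1.1]{MP}, we assume this equality throughout. Then $d=2n+1$.

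Let $\theta$ be the Cartan involution. For a highest weight $\lambda$, let $\tau_\lambda(m)$ have highest weight $m\lambda$, and let $\lambda_\theta$ be the highest weight of $\tau_\lambda(1)\circ\theta$. M\"uller and Pfaff \cite{MP} proved that if $\lambda\ne\lambda_\theta$, then $\log T_X(\tau_\lambda(m))$ is exponentially close to $\log T_X^{(2)}(\tau_\lambda(m))$, and
\begin{equation}\label{MP}
\log T_X(\tau_\lambda(m))=(-1)^nC_\lambda\vol(X)\,m\dim\tau_\lambda(m)+O(\dim\tau_\lambda(m))
\end{equation}
with $C_\lambda>0$. They posed the problem of treating $\lambda=\lambda_\theta$. That case is the subject of this paper.

The study of these asymptotics began with M\"uller's work on hyperbolic $3$-manifolds \cite{Mu2}. Bismut, Ma and Zhang \cite{BMZ} treated general manifolds, Q.~Ma \cite{Ma} obtained full expansions in their setting, and Liu \cite{Li} treated orbifolds. All of them impose a non-degeneracy condition which produces a spectral gap and excludes $\lambda=\lambda_\theta$. Bergeron and Venkatesh \cite{BV} need such a gap as well for their results on towers of coverings. The weights $\lambda=\lambda_\theta$ are the only ones that can carry cohomology, and for them there is no gap. Pfaff and Raimbault \cite{PR} point out that even the ray $\Sym^m\otimes\overline{\Sym}{}^m$ of $\SL_2(\C)$ is beyond the existing methods. We know of no later asymptotic result for the analytic torsion along such rays.

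We need some notation to state the results. Write $\gL=\gL_0\oplus\gL_1$, where $\gL_1$ is the simple ideal without a compact Cartan subalgebra, and correspondingly $\lambda=\lambda_0+\lambda_1$. Let $\gL=\kL\oplus\pL$ be the Cartan decomposition, $\tL$ a Cartan subalgebra of $\kL$, and $W$ the Weyl group of $\gL_\C$ for the Cartan subalgebra containing $\tL$. We call $\lambda$ \emph{$\pL$-regular} if no element of $W\lambda\cap i\tL^*$ is orthogonal to a non-zero weight of $\tL$ on $\pL_\C$. This holds if $\lambda$ is regular, and it holds vacuously if $\lambda\neq\lambda_\theta$. For $\SL_2(\C)$ and $\SL_3(\R)$ it holds for all $\lambda\neq0$.

We call $\Gamma$ \emph{algebraic} if $\Gamma\subset G_\C(\overline\Q)$ for some $\overline\Q$-structure on $G_\C$. By Weil's rigidity theorem this is automatic if $G$ has neither compact nor three-dimensional simple factors \cite[Chapters VI, VII]{Ra}. Finally, put
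\[
\log T_X^{\sm}(\tau,\varrho)=\frac12\sum_{p=0}^d(-1)^{p+1}p
\sum_{\mu\in\operatorname{Spec}\Delta_p(\tau,\varrho),\ 0<\mu<1}\log\mu ,
\]
where eigenvalues are counted with multiplicity.

\begin{theo}\label{main}
Let $\lambda$ be any highest weight and put $\tau(m)=\tau_\lambda(m)$. There is a constant $C_\lambda\geq0$, which depends only on $\widetilde X$ and $\lambda$ and is positive if and only if $\lambda_1\neq0$, such that the following hold as $m\to\infty$.

$\mathrm{(i)}$ Uniformly in $\varrho$,
\[
\frac{\log T_X(\tau(m),\varrho)-\log T_X^{\sm}(\tau(m),\varrho)}{\dim\varrho}
=(-1)^nC_\lambda\vol(X)\,m\dim\tau(m)+O(\dim\tau(m)).
\]

$\mathrm{(ii)}$ If $\lambda$ is $\pL$-regular, then uniformly in $\varrho$,
\[
(-1)^n\frac{\log T_X(\tau(m),\varrho)}{\dim\varrho}\le C_\lambda\vol(X)\,m\dim\tau(m)+O(\dim\tau(m)).
\]

$\mathrm{(iii)}$ If $\Gamma$ is algebraic, then $|\log T_X(\tau(m))|=O(m\dim\tau(m))$.
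\end{theo}

For $\lambda\neq\lambda_\theta$ one has $T_X^{\sm}=1$ for large $m$, so (i) contains \eqref{MP}. In general only $O(\dim\tau(m))$ eigenvalues enter $T_X^{\sm}$. The leading term of \eqref{MP} is therefore correct whenever the positive eigenvalues are at least $e^{-o(m)}$.

One would like to drop $T_X^{\sm}$ from (i). The next theorem shows that this is impossible, so that in the stated generality the problem of M\"uller and Pfaff has a negative answer. We give $\HH^3$ curvature $-1$ and write $\tau_{a,b}=\Sym^a\otimes\overline{\Sym}{}^b$.

\begin{theo}\label{counter}
Let $G=\SL_2(\C)\times\SU(2)$ and let $\lambda$ be the highest weight of $\tau_{1,1}\boxtimes\C^2$, which is regular and satisfies $\lambda=\lambda_\theta$. There is an analytic family of torsion free cocompact lattices $\Gamma_t\subset G$, $t\in\R$, all with the same quotient $X=\Gamma_t\bs\HH^3$, with the following property. For every sequence of real numbers $\psi(m)$ there is a dense $G_\delta$ set of $t$ for which
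\[
\log T_X(\tau_\lambda(m)|_{\Gamma_t})>\psi(m)\quad\text{for infinitely many }m .
\]
On the other hand, $\log T^{(2)}_X(\tau_\lambda(m))=-\vol(X)(m+1)^4/6\pi$ for all $t$.
\end{theo}

In the positive direction we obtain a two-sided formula along the ray $\tau_{m,m}$. It shows that the constant in Theorem \ref{main}(ii) cannot be lowered.

\begin{theo}\label{generic}
Let $W_P$ be the reflection group of a compact right-angled polyhedron $P\subset\HH^3$ with $r$ faces. Let $\Gamma\subset[W_P,W_P]$ have finite index and put $X=\Gamma\bs\HH^3$. There is a family of unitary representations $\varrho_B$ of $\Gamma$ of dimension $2^r$, which depends polynomially on a point $B$ in an open subset $\cB^+$ of a real affine space and contains the trivial representation, such that for almost every $B\in\cB^+$
\[
2^{-r}\log T_X(\tau_{m,m},\varrho_B)=-\frac{\vol(X)}{6\pi}\,m^3+O(m^2\log m).
\]
\end{theo}

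One case is not settled here. If $G$ has no compact factors, $\varrho$ is trivial, $\lambda=\lambda_\theta$ and $\lambda_1\ne0$, we neither prove nor disprove that the leading term of \eqref{MP} is correct. Theorem \ref{main}(ii) gives one of the two inequalities for $\pL$-regular $\lambda$. Even in this case the remainder is in general not exponentially small (Remark \ref{scale}).

Part (i) of Theorem \ref{main} follows from two propositions.

\begin{prop}\label{compare}
There is $C>0$, depending only on $G$, its invariant form and a lower bound for the injectivity radius of $X$, such that for all $\tau$ and $\varrho$
\[
\bigl|\log T_X(\tau,\varrho)-\dim\varrho\,\log T_X^{(2)}(\tau)-\log T_X^{\sm}(\tau,\varrho)\bigr|\le C\vol(X)\dim\varrho\,\dim\tau .
\]
\end{prop}

\begin{prop}\label{l2}
For every $\lambda$ one has $\log T_X^{(2)}(\tau_\lambda(m))=(-1)^n\vol(X)P_\lambda(m)$ with a polynomial $P_\lambda$, and $P_\lambda(m)=C_\lambda m\dim\tau_\lambda(m)+O(\dim\tau_\lambda(m))$. Here $C_\lambda>0$ if $\lambda_1\ne0$, and $C_\lambda=0$ otherwise.
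\end{prop}

Proposition \ref{l2} is an easy consequence of the computations in \cite{BV,MP}. For Proposition \ref{compare} we replace the spectral gap by a bound for the spectral density on $\widetilde X$ that is uniform in $\tau$, and transfer it to $X$ by finite propagation speed \cite{CGT}. Part (ii) of Theorem \ref{main} uses Parthasarathy's Dirac inequality in the manner of Vogan and Zuckerman \cite{VZ}. One-sided bounds of this kind are familiar for towers of coverings \cite{Le}. Part (iii) adapts the integrality argument behind L\"uck's approximation theorem, and Theorem \ref{counter} adapts the Liouville phenomenon known for cyclic coverings; for both see \cite[Chapter 13]{Lu}.

The idea for Theorem \ref{generic} is to continue the family $\varrho_B$ beyond its unitary range, to a point where its composition factors are the half-spin representations of $\SL_2(\C)$. Tensoring with these moves $\tau_{m,m}$ to weights with $\lambda\ne\lambda_\theta$, where the torsion is known. The torsion is a rational function of $B$ of degree $O(m^2)$, which is small compared with $m^3$. So this one value determines the growth almost everywhere. The family is a spinorial version of the Tits--Vinberg deformations of reflection groups \cite{Vi}.

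Section \ref{prel} recalls the representation theory we use. Section \ref{dens} bounds the spectral density, and Sections \ref{tors} and \ref{secl2} prove Propositions \ref{compare} and \ref{l2}. Small eigenvalues are studied in Section \ref{low} and hyperbolic $3$-manifolds in Section \ref{three}. The theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prel}

\subsection{}
Fix an invariant form on $\gL$ which is a positive multiple of the Killing form on each simple ideal. It defines the metric on $\widetilde X$, the Casimir element $\Omega$ and an inner product on weights. Highest weights are assumed integral for $G_\C$, and $\rho$ is the half sum of the positive roots. If $\tau$ has highest weight $\lambda$, then $\tau(\Omega)=\|\lambda+\rho\|^2-\|\rho\|^2$.

By Kuga's lemma \cite{MM} the Laplacian equals $\tau(\Omega)-\Omega$. Hence each eigenvalue of $\Delta_p(\tau,\varrho)$ has the form $\tau(\Omega)-\pi(\Omega)$, where $\pi$ is an irreducible unitary representation of $G$ that has a $K$-type in common with $\bigwedge^p\pL_\C\otimes V_\tau^*$.

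The weights of $\tL$ on $\pL_\C$ are zero, with multiplicity one, and $n$ pairs $\pm\beta$ of restrictions of roots.

\subsection{}
Let $Q=MAN$ be a cuspidal parabolic subgroup. By our assumption on the ranks, $\dim\aL\geq1$. Put $K_M=K\cap M$, and let $\tL_M$ be a compact Cartan subalgebra of the Lie algebra of $M$. Let $\xi$ be a discrete series representation of $M$ with Harish-Chandra parameter $\Lambda_\xi\in i\tL_M^*$. For $\nu\in\aL^*$, the unitarily induced representation $\pi_{\xi,\nu}$ has Casimir eigenvalue $\|\Lambda_\xi\|^2-\|\nu\|^2-\|\rho\|^2$.

Up to a bounded factor, its Plancherel density $p_\xi(\nu)$ is the product of the numbers $|\langle\alpha,\Lambda_\xi+i\nu\rangle|$ over the positive roots $\alpha$ of $\tL_M\oplus\aL$, multiplied for each real $\alpha$ by $|\tanh|$ or $|\coth|$ of a fixed multiple of $\langle\alpha,\nu\rangle$ \cite{HC,HW}. Thus
\begin{equation}\label{planch}
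p_\xi(\nu)\le C\prod_{\alpha>0}\bigl(1+|\langle\alpha,\Lambda_\xi+i\nu\rangle|\bigr).
\end{equation}

Now let $\xi$ be a discrete series representation of the identity component $M^0$. Let $\Sigma=\Sigma_c\sqcup\Sigma_n$ be the compact and noncompact roots of $M^0$ that are positive on $\Lambda_\xi$, and let $\rho(\Sigma_n)$ be the half sum of $\Sigma_n$. Let $q(\beta)$ be the number of ways of writing $\beta$ as a sum of elements of $\Sigma_n$. Blattner's formula \cite{HS} says that for every finite-dimensional $K_M^0$-module $E$
\begin{equation}\label{blattner}
\dim\Hom_{K_M^0}(E,\xi)=\sum_\beta q(\beta)\,a_E(\Lambda_\xi+\rho(\Sigma_n)+\beta),
\end{equation}
where $\sum_y a_E(y)e^y=\operatorname{ch}E\cdot\prod_{\alpha\in\Sigma_c}(e^{\alpha/2}-e^{-\alpha/2})$.

\subsection{}
Fix positive roots for $(\kL,\tL)$, with half sum $\rho_c$. Choose a compatible $\theta$-stable positive system for $\gL$, and let $\rho_n$ be the half sum of the positive weights of $\pL_\C$. Suppose that an irreducible unitary representation $\pi$ contains the $K$-type of highest weight $\sigma$. The Dirac inequality \cite[Lemma 4.2]{VZ} states that for some $u$ in the Weyl group of $K$
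\begin{equation}\label{dirac}
\pi(\Omega)+\|\rho\|^2\le\|\sigma-\rho_n+u\rho_c\|^2 .
\end{equation}

\section{The spectral density}\label{dens}

Consider the Laplacian on $p$-forms on $\widetilde X$ with coefficients in $\tau$. Let $\cN_p(R)$ be the pointwise trace of its spectral projection for $[0,R^2]$. By homogeneity it does not depend on the point.

\begin{prop}\label{density}
There are $C,A>0$ such that $\cN_p(R)\le C\,R(1+R)^A\dim\tau$ for all $\tau$, $p$ and $R>0$.
\end{prop}

\begin{proof}
The constants $C$ and $A$ may grow during the proof. Let $\lambda$ be the highest weight of $V_\tau^*$ and put $E=\bigwedge^p\pL_\C\otimes V_\tau^*$. The Plancherel theorem and Frobenius reciprocity give
\[
\cN_p(R)=\sum_Q\sum_\xi\dim\Hom_{K_M}(E,\xi)\int_{e(\xi,\nu)\le R^2}p_\xi(\nu)\,d\nu,
\]
where $e(\xi,\nu)=\|\lambda+\rho\|^2-\|\Lambda_\xi\|^2+\|\nu\|^2$ and $Q$ runs over finitely many cuspidal parabolic subgroups.

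Fix $Q$. The restriction of $\xi$ to $M^0$ is a sum of at most $[M:M^0]$ discrete series, and each of these occurs in at most $[M:M^0]$ representations $\xi$. Since we only use the bound \eqref{planch}, we may replace $M$ by $M^0$. We may also fix $\Sigma$.

We regard weights as functionals on $\tL_M\oplus\aL$. Let $\mathcal S$ be the set of sums $\sum_{\alpha>0}\pm\alpha/2$. It is independent of the positive system and is $W$-stable. Each of its elements is $\rho$ minus a sum of positive roots.

The weights of $\tL_M$ on $\pL_\C$ are zero, the $\pm\alpha$ with $\alpha\in\Sigma_n$, and the restrictions of the roots of $\nL$. The roots of $\nL$ have sum zero on $\tL_M$, and together with $\Sigma$ they form a positive system. So a term of \eqref{blattner} corresponds to an identity on $\tL_M$,
\[
\Lambda_\xi+\beta+\sum_{\alpha\in\Sigma_n}\epsilon'_\alpha\alpha
=\eta+\sum_{\alpha\in\Sigma_c}\pm\frac\alpha2+\sum_{\alpha\in\Sigma_n\cup\Delta(\nL)}\Bigl(\epsilon_\alpha-\frac12\Bigr)\alpha,
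\]
where $\eta$ is a weight of $V_\tau^*$ and $\epsilon_\alpha,\epsilon'_\alpha\in\{0,1\}$. Consequently $\dim\Hom_{K_M^0}(E,\xi)$ is at most $C$ times the number of solutions of
\begin{equation}\label{sol}
\Lambda_\xi+\beta=(\eta+\kappa)|_{\tL_M},\qquad\kappa\in\mathcal S,
\end{equation}
where $\beta$ is counted $q(\beta)$ times and $\eta$ is counted with its multiplicity.

Given a solution, choose $w\in W$ such that $w(\eta+\kappa)=\lambda+\rho-\gamma$ is dominant. Then $\gamma=(\lambda-w\eta)+(\rho-w\kappa)$, and both summands are sums of positive roots. Therefore
\[
\|\lambda+\rho\|^2-\|\eta+\kappa\|^2=\langle\gamma,\lambda+\rho+w(\eta+\kappa)\rangle\ge\langle\gamma,\rho\rangle .
\]
Since $\langle\Lambda_\xi,\beta\rangle\geq0$, \eqref{sol} yields
\[
e(\xi,\nu)\ge\|\nu\|^2+\|\beta\|^2+\|(\eta+\kappa)|_\aL\|^2+\langle\gamma,\rho\rangle .
\]
If $e(\xi,\nu)\le R^2$, each term on the right is at most $R^2$. This has three consequences.

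First, there are at most $C(1+R)^A$ solutions for all contributing $\xi$ together. Indeed, $\beta$ is a sum of $O(R)$ roots. Moreover $\langle\lambda-w\eta,\rho\rangle\le R^2$, so by the Poincar\'e--Birkhoff--Witt theorem the possible $\eta$ have total multiplicity at most $C(1+R)^A$. These data and $\kappa$ determine $\Lambda_\xi$.

Second, $\Lambda_\xi+i\nu$ lies within $C(1+R)^2$ of $w^{-1}(\lambda+\rho)$. By \eqref{planch} and Weyl's dimension formula, $p_\xi(\nu)\le C(1+R)^A\dim\tau$.

Third, $\nu$ lies in a ball of volume $CR^{\dim\aL}$, and $\dim\aL\ge1$. Multiplying the three bounds proves the proposition.
\end{proof}

\section{The analytic torsion}\label{tors}

Let $0<\ell\le1$ be smaller than the length of every closed geodesic of $X$. In this section constants may depend on $\ell$, but not on $\tau$ or $\varrho$. Put $v=\vol(X)\dim\varrho$, and let $N_p(R)$ be the number of eigenvalues of $\Delta_p(\tau,\varrho)$ in $[0,R^2]$. We view $N_p$ and $\cN_p$ as measures on $[0,\infty)$.

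Let $f(x)=\int g(u)\cos(ux)\,du$ with $g\in C_c^\infty(-\ell,\ell)$. On $\widetilde X$ the kernel of $f(\sqrt{\Delta_p})$ is supported within distance $\ell$ of the diagonal \cite{CGT}. So only the identity of $\Gamma$ contributes to the trace on $X$, and
\begin{equation}\label{wave}
\int f\,dN_p=v\int f\,d\cN_p .
\end{equation}
Choose such an $f$ with $f\ge0$ everywhere and $f\geq1$ on $[0,1]$. For $R\ge1$ we may apply \eqref{wave} to $f(x/R)$. Proposition \ref{density} then gives
\begin{equation}\label{count}
N_p(R)\le Cv\,R^{A+1}\dim\tau,\qquad R\geq1 .
\end{equation}

Let $K^{(2)}(t)=\sum_p(-1)^pp\int e^{-tx^2}d\cN_p(x)$. By Proposition \ref{density} this is $O(t^{-1/2})$ as $t\to\infty$. Hence the usual definition
\begin{equation}\label{defl2}
\frac{2\log T_X^{(2)}(\tau)}{\vol(X)}=\frac{d}{ds}\Bigl(\frac1{\Gamma(s)}\int_0^1t^{s-1}K^{(2)}(t)\,dt\Bigr)\Big|_{s=0}+\int_1^\infty K^{(2)}(t)\frac{dt}t
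\end{equation}
makes sense for every $\tau$.

\begin{proof}[Proof of Proposition \ref{compare}]
Put $\omega=\sum_p(-1)^pp\,(N_p-v\cN_p)$ and $\Theta(t)=\int e^{-tx^2}d\omega(x)$. Let $\varphi\in C_c^\infty(-\ell,\ell)$ equal $1$ near $0$. We have $e^{-tx^2}=\int(4\pi t)^{-1/2}e^{-u^2/4t}\cos(ux)\,du$. By \eqref{wave}, $\Theta(t)=\int r_t\,d\omega$, where
\[
r_t(x)=\int(1-\varphi(u))(4\pi t)^{-1/2}e^{-u^2/4t}\cos(ux)\,du .
\]
Integration by parts gives $|r_t(x)|\le C_jt(1+x)^{-j}$ for $0<t\le1$ and every $j$. By \eqref{count} and Proposition \ref{density},
\begin{equation}\label{short}
|\Theta(t)|\le Ct\,v\dim\tau,\qquad0<t\le1 .
\end{equation}

Put $E_1(y)=\int_1^\infty e^{-ty}\,dt/t$. Splitting the Mellin transform at $t=1$, we obtain
\[
2\log T_X(\tau,\varrho)-2\dim\varrho\,\log T_X^{(2)}(\tau)
=\int_0^1\Theta(t)\frac{dt}t+\Gamma'(1)\,\omega(\{0\})+\int_{x>0}E_1(x^2)\,d\omega(x).
\]
The first two terms are $O(v\dim\tau)$ by \eqref{short} and \eqref{count}. In the third we insert $E_1(y)=\log^+(1/y)+O(e^{-y})$. The error contributes $O(v\dim\tau)$. So does the integral of $\log^+(x^{-2})$ against $v\,d\cN_p$, because $\cN_p(R)\le CR\dim\tau$ for $R\le1$. What remains is $2\log T_X^{\sm}(\tau,\varrho)$.
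\end{proof}

\section{The asymptotics of the $L^2$-torsion}\label{secl2}

For $\lambda\ne\lambda_\theta$, Proposition \ref{l2} is contained in \cite[Propositions 5.3, 6.7, 6.8]{MP}. Let $\lambda=\lambda_\theta$. The algebra $\gL_1$ is $\mathfrak{sl}_3(\R)$, or $\mathfrak{so}(a,b)$ with $a,b$ odd. By \cite[Section 5]{BV} and \cite[Sections 5, 6]{MP} there is $c_{\widetilde X}>0$ such that the representation $\tau$ of highest weight $\lambda$ satisfies
\begin{equation}\label{formula}
\log T_X^{(2)}(\tau)=(-1)^nc_{\widetilde X}\vol(X)\dim\tau\cdot J(\lambda_1),
\end{equation}
with $J$ as follows. For $\mathfrak{sl}_3(\R)$, the weight $\lambda_1$ is $k$ times the sum of the fundamental weights, and $J=k+1$. For $\mathfrak{so}(a,b)$ with $a+b=2l+2$, one has $\lambda_1=(k_0,\dots,k_l)$ with $k_0\ge\dots\ge k_l=0$, and
\[
J=\sum_{j=0}^l\int_0^{x_j}\Pi_j(t)\,dt,\qquad
\Pi_j(t)=\prod_{i\ne j}\frac{t^2-x_i^2}{x_j^2-x_i^2},\qquad x_j=k_j+l-j .
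\]

The formulas are stated for all $\tau$ in \cite{BV}, and for $\tau\not\cong\tau\circ\theta$ in \cite{MP}. The computation in \cite{MP} also applies to all $\tau$. It writes $K^{(2)}(t)$ as a sum of terms $e^{-tx^2}\int e^{-t\nu^2}P(i\nu)\,d\nu$ with even polynomials $P$, and each term contributes a multiple of $\int_0^{|x|}P$. A term with $x=0$ is a combination of powers $t^{-j-1/2}$, and these contribute zero to \eqref{defl2}, as the formula requires.

\begin{proof}[Proof of Proposition \ref{l2}]
The cases $\lambda_1=0$ and $\gL_1=\mathfrak{sl}_3(\R)$ are clear from \eqref{formula}. Let $\gL_1=\mathfrak{so}(a,b)$ and $k_0>0$. Weyl's formula for $\dim\tau$ contains the factor $\prod_{i<j}(x_i^2-x_j^2)$. Hence $\dim\tau_\lambda(m)\,J(m\lambda_1)$ is a polynomial in $m$.

Following \cite[5.9.1]{BV}, put $Q_j=\Pi_0+\dots+\Pi_j$, so that $J=\sum_{j<l}\int_{x_{j+1}}^{x_j}Q_j$. As a polynomial in $t^2$, $Q_j$ has degree at most $l$. It equals $1$ at $x_0,\dots,x_j$ and $0$ at $x_{j+1},\dots,x_l$. Rolle's theorem places all zeros of its derivative with respect to $t^2$ outside $[x_{j+1}^2,x_j^2]$. So $Q_j$ increases from $0$ to $1$ on $[x_{j+1},x_j]$.

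All norms on polynomials of degree at most $2l$ on the unit interval are equivalent. The mean of $Q_j$ over $[x_{j+1},x_j]$ therefore lies in $[c,1]$, where $c>0$ depends only on $l$. Thus $cx_0\le J\le x_0$, and $J(m\lambda_1)$ lies between two positive multiples of $m$. The assertion follows.
\end{proof}

For $G=\SL_2(\C)$ and all $a,b$, the same references give
\begin{equation}\label{h3}
\log T_X^{(2)}(\tau_{a,b})=-\frac{\vol(X)}{6\pi}\bigl(x^3-y^3+3xy(x-y)\bigr),\quad x=\frac{a+b+2}2,\ y=\frac{|a-b|}2 .
\end{equation}

\section{Lower bounds of the spectrum}\label{low}

\subsection{The $\pL$-regular case}

\begin{prop}\label{gap}
Let $\lambda$ be $\pL$-regular. There is $m_0$ such that $\Delta_p(\tau_\lambda(m),\varrho)\ge1$ for all $m\ge m_0$, all $\varrho$ and all $p\ne n,n+1$. If $\lambda\neq\lambda_\theta$, this holds for every $p$.
\end{prop}

\begin{proof}
Replace $\lambda$ by the highest weight of the contragredient representation, which satisfies the same hypotheses. Suppose that in some degree $p$ there is an eigenvalue below $1$ for infinitely many $m$. We obtain unitary representations $\pi_m$ with
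\[
\pi_m(\Omega)+\|\rho\|^2>\|m\lambda+\rho\|^2-1 .
\]
Each contains a $K$-type of highest weight $\eta_m|_\tL+\zeta$, where $\eta_m$ is a weight of $\tau_\lambda(m)$ and $\zeta$ is a sum of $p$ weights of $\pL_\C$. After passing to a subsequence, $\zeta$ is constant and $\eta_m/m$ converges to a point $\eta$ of the convex hull of $W\lambda$.

The limit $\eta|_\tL$ is dominant for $K$. Choose a compatible $\theta$-stable positive system for which it is dominant, and apply \eqref{dirac}. Along a further subsequence $u$ is constant. With $y=\zeta-\rho_n+u\rho_c$ we get
\[
\|m\lambda+\rho\|^2-1<\|\eta_m|_\tL+y\|^2\le m^2\|\lambda\|^2+2\langle\eta_m,y\rangle+\|y\|^2 .
\]
Dividing the first inequality by $m^2$ gives $\|\eta|_\tL\|\ge\|\lambda\|$. By strict convexity of the norm, $\eta\in W\lambda\cap i\tL^*$. This is impossible if $\lambda\ne\lambda_\theta$.

Comparing the terms of order $m$ gives $\langle\lambda,\rho\rangle\le\langle\eta,y\rangle$. Since $\eta$ is dominant for the chosen system, $\langle\lambda,\rho\rangle=\langle\eta,\rho_n+\rho_c\rangle$. Write $\zeta=2\rho_n-\beta$. Here $\beta$ is the sum of the positive weights omitted from $\zeta$ and of the negatives of the negative weights included in $\zeta$. Then
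\[
\langle\eta,y\rangle\le\langle\eta,\rho_n+\rho_c\rangle-\langle\eta,\beta\rangle,
\]
so $\langle\eta,\beta\rangle\le0$. By $\pL$-regularity, $\eta$ pairs strictly positively with each positive weight of $\pL_\C$. Hence $\zeta$ includes all $n$ positive weights and no negative one. As the weight zero is simple, $p=n$ or $p=n+1$.
\end{proof}

Suppose that $\Delta_p(\tau,\varrho)\ge1$ for $p\ne n,n+1$. Then $d$ identifies the eigenspaces of $\Delta_n$ and $\Delta_{n+1}$ for the eigenvalues in $(0,1)$. Therefore
\begin{equation}\label{sign}
(-1)^n\log T_X^{\sm}(\tau,\varrho)=\frac12\sum_{\mu\in\operatorname{Spec}\Delta_n(\tau,\varrho),\ 0<\mu<1}\log\mu\ \le\ 0 .
\end{equation}

\subsection{The algebraic case}

\begin{prop}\label{alg}
If $\Gamma$ is algebraic, then $\log T_X^{\sm}(\tau_\lambda(m))=O(m\dim\tau_\lambda(m))$.
\end{prop}

\begin{proof}
Put $D_m=\dim\tau_\lambda(m)$. The letter $C$ denotes constants greater than $1$ and independent of $m$. Let $v$ be a highest weight vector of $V_1=V_{\tau_\lambda(1)}$. Realize $\tau_\lambda(m)$ on the submodule $V_m\subset V_1^{\otimes m}$ generated by $v^{\otimes m}$. Choose a basis $V_1=\C^a$ and a number field $F\subset\C$ such that $v$, the negative root vectors $Z_1,\dots,Z_s$ and the elements of $\Gamma$ have entries in $F$. On $V_m$ the standard norm and the admissible norm differ by a factor of at most $C^m$.

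Fix a finite cover of $X$ by small convex balls, and a degree $p$. The \v Cech differential $\partial\colon V_m^{a_p}\to V_m^{a_{p+1}}$ is the image of a fixed matrix over $\Z[\Gamma]$. Let $s_1\le s_2\le\cdots$ be its non-zero singular values. We first show that
\begin{equation}\label{liouville}
s_1\cdots s_j\ge C^{-mD_m}\quad\text{for all }j .
\end{equation}

Put $L=V_m\cap\mathcal O_F^{a^m}$, with the Euclidean structure given by all archimedean places of $F$. Every subgroup of rank $j$ of a direct sum of copies of $\mathcal O_F$ has covolume at least $C^{-j}$. The space $V_m$ is spanned by the coefficients of the polynomial $(e^{t_1Z_1}\cdots e^{t_sZ_s}v)^{\otimes m}$. After scaling $v$, these lie in $L$ and have norm at most $C^m$. Hadamard's inequality gives $\covol L\le C^{mD_m}$.

There is a positive integer $q$, independent of $m$, such that $S=q^m\partial$ maps $L^{a_p}$ into $L^{a_{p+1}}$. By \cite[Section 2.1]{BV}, the product of the non-zero singular values of $S\otimes\R$ is
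\[
\frac{\covol(SL^{a_p})\,\covol(L^{a_p}\cap\ker S)}{\covol(L^{a_p})}\ge C^{-mD_m}.
\]
There are at most $CD_m$ of these singular values. Each is at most $C^m$, and the numbers $q^ms_i$ are among them. This proves \eqref{liouville}.

Next we compare the $s_j$ with the positive eigenvalues $\mu_1\le\mu_2\le\cdots$ on coexact $p$-forms. The \v Cech--de Rham complex \cite[\S\S8--9]{BT} provides chain maps $\Phi$ from forms to cochains and $\Psi$ from cochains to forms, and an operator $H$, with
\[
1-\Psi\Phi=dH+Hd .
\]
They are finite sums of compositions of restrictions, Poincar\'e homotopies, evaluations at points, multiplications by a partition of unity, $d$, and transition matrices. Only the transition matrices depend on $m$. So $\|\Psi\|\le C^m$, and for some fixed $b$ the maps $\Phi$ and $H$ have norm at most $C^m$ from the $C^b$ norm to the $L^2$ norm.

In a flat trivialization, $d+d^*$ differs from the scalar operator, tensored with the identity, by a term of order zero. The derivatives of this term up to any fixed order are bounded by $C^m$. Iterating the elliptic estimate for the scalar operator gives $\|\phi\|_{C^b}\le C^m\|\phi\|$ on the span of the eigenforms with eigenvalue below $1$.

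Let $\mu_j<1$, and let $\phi$ lie in the span of the first $j$ coexact eigenforms. Then
\[
\|\partial\Phi\phi\|=\|\Phi d\phi\|\le C^m\sqrt{\mu_j}\,\|\phi\|.
\]
The form $\phi$ is orthogonal to all closed forms. For every cocycle $z$ we therefore have
\[
\|\phi\|^2=\langle\phi,\Psi(\Phi\phi-z)+Hd\phi\rangle\le C^m\|\phi\|\bigl(\|\Phi\phi-z\|+\sqrt{\mu_j}\,\|\phi\|\bigr).
\]
Hence there is a constant $C_1$ such that, if $\mu_j\le C_1^{-m}$, the distance from $\Phi\phi$ to $\ker\partial$ is at least $C^{-m}\|\phi\|$. The min-max principle then gives $s_j\le C^m\sqrt{\mu_j}$.

By \eqref{liouville}, the sum of $|\log\mu_j|$ over the $\mu_j\le C_1^{-m}$ is $O(mD_m)$. Each remaining $\mu_j<1$ contributes $O(m)$, and by \eqref{count} there are $O(D_m)$ of them. Every positive eigenvalue comes from a coexact form in some degree, so the proposition follows.
\end{proof}

\section{Hyperbolic $3$-manifolds}\label{three}

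In this section $G=\SL_2(\C)$ and $n=1$.

\begin{lem}\label{gap3}
For all $\varrho$ and $p$ one has $\Delta_p(\tau_{a,b},\varrho)\ge(a-b)^2/4$. For $p=0,3$ and $m\geq1$ one has $\Delta_p(\tau_{m,m},\varrho)\ge1$.
\end{lem}

\begin{proof}
We have $\tau_{a,b}(\Omega)=\frac14(a+b+2)^2+\frac14(a-b)^2-1$. By the classification of the unitary dual \cite[Chapter XVI]{Kn}, an irreducible unitary $\pi$ whose lowest $K$-type has spin $j$ satisfies $\pi(\Omega)\le\max(j^2-1,0)$. The spins in $\bigwedge^p\pL_\C\otimes\tau_{a,b}$ are at most $\frac12(a+b)+1$, and at most $\frac12(a+b)$ if $p=0,3$. Both bounds follow.
\end{proof}

Let $P$ be a compact right-angled polyhedron, for example the right-angled dodecahedron. Let $v_1,\dots,v_r\in\R^{3,1}$ be the unit normals of its faces and $s_1,\dots,s_r$ the reflections. The defining relations of $W_P$ are $s_i^2=1$, and $s_is_j=s_js_i$ for adjacent faces. Every point stabilizer is conjugate to a group generated by commuting $s_i$, and so it injects into the abelianization $(\Z/2)^r$. Hence $\Gamma_0=[W_P,W_P]$ is a torsion free cocompact lattice in $\SO^0(3,1)$. Let $\Gamma\subset\Gamma_0$ have finite index and put $X=\Gamma\bs\HH^3$.

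\subsection{Cohomology}
The next lemma uses the Lefschetz number method of Harder and Rohlfs \cite{Ro}.

\begin{lem}\label{coh}
For $m\ge1$ one has $\dim H^1(X,\tau_{m,m})\ge(m+1)/2$.
\end{lem}

\begin{proof}
Cohomology injects under finite coverings, so we may assume $\Gamma=\Gamma_0$. Realize $\tau_{m,m}$ on the harmonic polynomials of degree $m$ on $\C^4$. This space is a representation of $W_P$, on which a reflection has trace $\sum_{j=0}^m(-1)^{m-j}(2j+1)=m+1$.

An element of $\Gamma_0s_1$ with a fixed point is conjugate to $s_1$, as one sees in the abelianization. So the fixed set of $s_1$ on $X$ is a non-empty closed totally geodesic surface $Y$. The Lefschetz number of $s_1$ on $H^*(X,\tau_{m,m})$ is then $(m+1)\chi(Y)$, and $\chi(Y)\le-1$. Finally, $H^0=H^3=0$ by Lemma \ref{gap3}, and $\dim H^1=\dim H^2$ by duality.
\end{proof}

\subsection{A family of representations}
Let $\cB$ be the complex affine space of symmetric $r\times r$ matrices $B=(b_{ij})$ with $b_{ii}=1$, and $b_{ij}=0$ for adjacent faces. Let $\cB^+$ be the set of real positive definite $B\in\cB$. It is bounded and open in $\cB(\R)$, and it contains the identity matrix $I$.

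Let $\Cl(B)$ be the complex algebra with generators $c_i$ and relations $c_ic_j+c_jc_i=2b_{ij}$. The ordered monomials identify it with $\C^{2^r}$, and the structure constants are polynomials in $B$.

Let $\gamma=s_{i_1}\cdots s_{i_k}\in\Gamma$. Each index occurs an even number of times, so in $\Cl(I)$ the product $c_{i_1}\cdots c_{i_k}$ is a sign $\epsilon$. Define $\varrho_B(\gamma)$ to be left multiplication by $\epsilon\,c_{i_1}\cdots c_{i_k}$ on $\Cl(B)$. Applying a defining relation of $W_P$ to the word changes the products in $\Cl(B)$ and in $\Cl(I)$ by the same sign. Hence $\varrho_B$ is a well defined representation, and it depends polynomially on $B$. Its determinants are $\pm1$, and $\varrho_I$ is trivial. For $B\in\cB^+$, the $c_i$ are unit vectors of a Euclidean space acting on its Clifford algebra, so $\varrho_B$ is unitary.

Now let $B_0=(\langle v_i,v_j\rangle)\in\cB(\R)$. The map $c_i\mapsto v_i$ sends $\Cl(B_0)$ onto the complex Clifford algebra of $\R^{3,1}$, which is $M_4(\C)$. Its kernel is generated by the radical of $B_0$ and is therefore nilpotent. So every composition factor of $\Cl(B_0)$, as a left module, is the spinor module $\C^4$. The map $\gamma\mapsto\epsilon\,v_{i_1}\cdots v_{i_k}$ lifts $\Gamma$ to $\operatorname{Spin}^0(3,1)=\SL_2(\C)$, and we identify $\Gamma$ with this lift. Then $\varrho_{B_0}$ has a filtration whose graded representation is $2^{r-2}$ copies of $\tau_{1,0}\oplus\tau_{0,1}$. For $m\geq1$, the graded representation of $\tau_{m,m}\otimes\varrho_{B_0}$ is thus $2^{r-2}$ copies of
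\begin{equation}\label{graded}
\tau_{m+1,m}\oplus\tau_{m-1,m}\oplus\tau_{m,m+1}\oplus\tau_{m,m-1}.
\end{equation}

\begin{lem}\label{acyclic}
There is $\varepsilon>0$ such that $H^*(X,\tau_{m,m}\otimes\varrho_B)=0$ for all $m\ge1$ and all $B\in\cB$ with $|B-B_0|<\varepsilon$.
\end{lem}

\begin{proof}
Let $F_B$ be the flat bundle of $\varrho_B$, and let $F$ be the graded bundle of $F_{B_0}$ with its admissible metric. By \eqref{graded} and Lemma \ref{gap3}, $(d+d^*)^2\ge1/4$ on forms with coefficients in $\tau_{m,m}\otimes F$.

Split the filtration of $F_{B_0}$ smoothly and rescale the summands. This identifies $F_{B_0}$ with $F$ in such a way that the two flat connections differ by a $1$-form whose supremum norm is as small as we wish. The bundles $F_B$ vary smoothly, so the same is true of $F_B$ for $B$ near $B_0$. This $1$-form acts only on the factor $F$. It therefore changes $d+d^*$ by an operator of norm less than $1/2$, for all $m$ at once, and $d+d^*$ stays invertible.
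\end{proof}

\begin{lem}\label{remez}
Let $\mathcal K\subset\R^k$ be a closed ball, $B_0\in\mathcal K$ and $\varepsilon>0$. Let $f_m$ be non-zero polynomials on $\C^k$ of degree $O(m^2)$, without zeros in the complex ball $|B-B_0|<\varepsilon$. Then $\log|f_m(B)/f_m(B_0)|=O(m^2\log m)$ for almost every $B\in\mathcal K$.
\end{lem}

\begin{proof}
Let $D=D(m)=O(m^2)$ be a positive bound for the degree. Factoring $f_m$ on the complex lines through $B_0$ gives $|f_m|\le(1+\operatorname{diam}\mathcal K/\varepsilon)^D|f_m(B_0)|$ on $\mathcal K$.

The inequality of Brudnyi and Ganzburg \cite{BG} states that
\[
\sup_{\mathcal K}|f|\le(4k|\mathcal K|/|E|)^{\deg f}\sup_E|f|
\]
for real polynomials $f$ and sets $E\subset\mathcal K$ of positive measure. Apply it to $|f_m|^2$ and to $E_m=\{B\in\mathcal K:|f_m(B)|\le m^{-2D}|f_m(B_0)|\}$. This gives $|E_m|\le4k|\mathcal K|m^{-2}$. By the Borel--Cantelli lemma, almost every $B$ lies in only finitely many $E_m$.
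\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Propositions \ref{compare} and \ref{l2}. Part (ii) follows from (i), Proposition \ref{gap} and \eqref{sign}. Part (iii) follows from (i) and Proposition \ref{alg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Agol's theorem \cite{Ag} we can choose $\Gamma\subset\Gamma_0$ in Section \ref{three} so that $X$ fibers over the circle. Let $\phi\colon\Gamma\to\Z$ be the induced map, put $\chi_t=e^{2\pi it\phi}$, and set
\[
\Gamma_t=\bigl\{\bigl(\gamma,\operatorname{diag}(\chi_t(\gamma),\chi_t(\gamma)^{-1})\bigr):\gamma\in\Gamma\bigr\}\subset\SL_2(\C)\times\SU(2).
\]
We have $\tau_\lambda(m)=\tau_{m,m}\boxtimes\Sym^m\C^2$, so \eqref{h3} gives the $L^2$-torsion. Put $g_m(t)=\log T_X(\tau_{m,m},\chi_t)$, a function of period $1$. Decomposing $\Sym^m\C^2$ into weight spaces gives
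\begin{equation}\label{sum}
\log T_X(\tau_\lambda(m)|_{\Gamma_t})=\sum_{j=0}^mg_m((m-2j)t).
\end{equation}

Fix $m\ge1$. By Proposition \ref{compare}, Lemma \ref{gap3} and \eqref{sign},
\[
g_m(t)=\frac12\sum_{\mu\in\operatorname{Spec}\Delta_1(\tau_{m,m},\chi_t),\ 0<\mu<1}|\log\mu|+O_m(1)
\]
uniformly in $t$. In particular $g_m$ is bounded below.

The lowest eigenvalue of $\Delta_1(\tau_{m,m},\chi_t)$ is continuous in $t$, and it vanishes at $t=0$ by Lemma \ref{coh}. By the Wang sequence, $H^*(X,\tau_{m,m}\otimes\chi_t)=0$ unless $e^{2\pi it}$ or its inverse is an eigenvalue of the monodromy on the twisted cohomology of the fiber. So the lowest eigenvalue is positive for small $t\ne0$. Hence $g_m(t)\to+\infty$ as $t\to0$ with $t\neq0$.

The term $j=0$ now shows that \eqref{sum} exceeds $\psi(m)$ on an open set $U_m$ which contains a punctured neighborhood of each point of $\frac1m\Z$. For every $m_1$ the union $\bigcup_{m\ge m_1}U_m$ is open and dense. By Baire's theorem the intersection of these unions is a dense $G_\delta$ set, and it has the required property.
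\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Fix a triangulation of $X$ and lifts of its simplices. The cochain complex with coefficients in $\tau_{m,m}\otimes\varrho_B$ has dimension $O(m^2)$. The entries of its differentials are polynomials in $B$ of bounded degree. Near each point where the complex is acyclic, its torsion is an alternating product of minors that do not vanish at that point \cite[Theorem 2.2]{Tu}.

By Lemma \ref{acyclic} the acyclic points form a non-empty Zariski open set. So the torsion is a rational function $\mathcal T_m=f_m/h_m$, where $f_m$ and $h_m$ are coprime polynomials of degree $O(m^2)$, neither of which vanishes at an acyclic point. The same lemma shows that $f_m$ and $h_m$ have no zeros in $|B-B_0|<\varepsilon$. Apply Lemma \ref{remez} to both, with a ball containing $B_0$ and $\cB^+$. For almost every $B\in\cB^+$ we obtain
\begin{equation}\label{transfer}
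\log|\mathcal T_m(B)|=\log|\mathcal T_m(B_0)|+O(m^2\log m).
\end{equation}

For an acyclic unimodular representation, the analytic torsion of a closed odd-dimensional manifold equals the Reidemeister torsion \cite{Mu1}. We normalize $\mathcal T_m$ accordingly. Almost every $B\in\cB^+$ is acyclic for all $m$, and then $|\mathcal T_m(B)|=T_X(\tau_{m,m},\varrho_B)$.

Reidemeister torsion is multiplicative in short exact sequences of acyclic complexes. Hence $\log|\mathcal T_m(B_0)|$ is $2^{r-2}$ times the sum of $\log T_X$ over the four representations in \eqref{graded}. For each of them all eigenvalues are at least $1/4$ by Lemma \ref{gap3}, so $\log T_X^{\sm}=O(m^2)$ by \eqref{count}. By Proposition \ref{compare} and \eqref{h3}, each has $\log T_X=-\vol(X)m^3/6\pi+O(m^2)$. Substituting this into \eqref{transfer} completes the proof.
\end{proof}

\begin{rem}\label{scale}
Let $X$ be as in Section \ref{three} and multiply its metric by $a^2$. The $L^2$-torsion does not change. Since $\zeta_p(0)=-\dim H^p$, the quantity $\log T_X(\tau_{m,m})$ changes by $-\dim H^1(X,\tau_{m,m})\log a$. By Lemma \ref{coh}, the difference $\log T_X(\tau_{m,m})-\log T_X^{(2)}(\tau_{m,m})$ is therefore $o(m)$ for at most one value of $a$. Thus the exponentially accurate comparison of \cite[Proposition 1.2]{MP} does not extend to $\lambda=\lambda_\theta$ for all invariant metrics, even when $G=\SL_2(\C)$ and $\varrho$ is trivial.
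\end{rem}

\end{document}
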